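# Relaxation Time of Hot Electrons in Copper: Exact Laws and Sharp Bounds for the Auger Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using the linearized Boltzmann equation in the random-**k** approximation, we determine how far secondary electrons can lengthen the relaxation time seen in two-photon photoemission from Cu. The $sp$ density of states is taken to be constant. The $d$ density of states and the rates involving $d$ holes are arbitrary, and every generation of the cascade is kept. The centroid of the trace is independent of the laser pulse and equals $\tau_{sp}+\eta\tau_h$, where $\tau_h$ is the $d$-hole lifetime and $\eta$ measures the Auger share. In the region of the observed peak we prove the sharp bound $\tau_{sp}\le\tau_e\,(30-7\zeta^2+12\zeta^7)/(21+14\zeta^5)$, where $\tau_e$ is the single-electron lifetime and $\zeta=(E-E_F)/h\nu$. For an arbitrary excitation spectrum the sharp bound is $2\tau_e$. A bound on $\eta$ then turns a measured peak height into a lower limit for $\tau_h$. We also show that $\tau_e$ follows without a fit from traces on the two sides of the $d$-band threshold. Finally, the instantaneous weight of direct Auger electrons scales with the ratio of pulse duration to $\tau_h$ only up to a sharp factor $\pi/2$.

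## I. Introduction

Time-resolved two-photon photoemission (2PPE) is a standard probe of hot-electron lifetimes in metals [1]. It measures a population, which is refilled by secondary electrons while it decays. In Cu the resulting relaxation time has a peak just above the threshold for excitation from the $d$ band [2–4]. Knoesel, Hotzel, and Wolf attributed the peak to the Auger decay of $d$ holes [4], which are known to be long-lived [5]. Petek *et al.* estimated the Auger contribution to be small [6].

Knorren, Bouzerar, and Bennemann (KBB) [7] studied this question by numerical solution of the Boltzmann equation of Ref. [8]. They read two approximate laws off their curves:

- The fitted relaxation time contains a term proportional to $\tau_h$ and to a phase-space factor.
- The ratio $f_A/f_P$ of Auger to primary electrons is the same factor times a function of $\tau_l/\tau_h$, where $\tau_l$ is the pulse duration.

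Their fitted time also depended on $\tau_l$, and they suggested that a better definition might be needed. Later work on energy-resolved decay times has, to our knowledge, remained numerical [9–11]. Roden *et al.* [11], for example, find that refilling lengthens these times considerably, but give no general limit on the effect. The cascade has been treated analytically for a single band, in the stationary case by Ritchie [12] and in time in Refs. [13,14]. These treatments contain no $d$ band.

In this paper we replace both laws of KBB by exact relations. Our main result is a sharp upper bound on the cascade delay that holds for any $d$ band, including impact ionization and scattering within the $d$ band. Any delay beyond this bound must have been spent in $d$ holes. We then show how the single-electron lifetime and a lower limit for $\tau_h$ follow from measured traces, and we end with the role of the pulse duration. The centroid of a delay curve [15] and backward transport equations are standard tools. All numbers below are taken from the literature or are evaluations of closed formulas.

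## II. Results and discussion

We measure energies from $E_F$ and count hole energies as positive. A carrier $\xi=(a,x)$ has energy $x\le h\nu$ and is an $sp$ electron ($a=e$), an $sp$ hole ($h$), or a $d$ hole ($d$). The $d$ band begins at depth $\Delta\approx2$ eV. We assume $h\nu<2\Delta$, so that no collision produces two $d$ holes. We consider weak excitation at zero temperature, without transport or phonons. The density of states (DOS) $\rho$ and the Coulomb matrix element of the $sp$ band are constant.

The random-**k** collision integral [8] then contains three processes.

(i) An $sp$ carrier decays at the rate $Kx^2$, as $e\to eeh$ or $h\to hhe$. The energy $y$ of each product has the density $2(x-y)/x^2$.

(ii) A $d$ hole decays as $d\to hhe$, with the same energy distribution, at an arbitrary rate $1/\tau_A(x)$. We put $\tau_h=\max\tau_A$. If $\tau_A$ decreases with depth, this is the lifetime at the top of the band, as in Ref. [7].

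(iii) Any carrier may turn into a $d$ hole of depth $u\in[\Delta,x]$ and two $sp$ carriers, which share $\omega=x-u$ uniformly. These are $ee$ for an initial electron and $eh$ for an initial hole. The rate per unit $u$ is an arbitrary bounded function of $a$, $x$, and $u$.

The number of carriers per unit energy obeys

$$\partial_t f(\xi,t)=-\Gamma(\xi)f(\xi,t)+\int W(\xi,\xi')f(\xi',t)\,d\xi'+p(\xi)P(t).\tag{1}$$

Here $\Gamma$ is the total decay rate, $W\ge0$ is the production rate, $P$ is the normalized pump profile, and the integral includes a sum over carrier types. We probe electrons at an energy $E\le\Delta$, where the single-electron lifetime is $\tau_e=1/(KE^2)$.

Unless stated otherwise, the optical matrix elements are constant, as in Ref. [7]. Transitions $sp\to sp$ give $p_e=p_h=p_0$ on $(0,h\nu)$. Transitions $d\to sp$ give $p_d=Rp_0\rho_d/\rho$, where $\rho_d$ is the $d$ DOS and $R=|M_{d\to sp}|^2/|M_{sp\to sp}|^2$. They also give additional electrons below the threshold $E_0=h\nu-\Delta$.

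We first define the relaxation time. Let $G(\xi,t)$ solve Eq. (1) for $P=\delta(t)$, and put $N=\int G\,dt$ and $M=\int tG\,dt$. Then

$$\Gamma N=p+WN,\qquad \Gamma M=N+WM.\tag{2}$$

The argument $E$ will always refer to the probed electron. The two-color trace $I^{\rm 2PPE}(E,\Delta t)$ is the convolution of $G(E,t)$ with the pump-probe cross correlation. Areas multiply and centroids add under convolution. The area of the trace is thus proportional to $N(E)$, and its centroid is shifted by

$$\bar\tau(E)=M(E)/N(E)$$

for any pulse shape. We take $\bar\tau$ as the relaxation time. At the end of this section we show that it is the long-pulse limit of the fitted time.

The dependence on $\tau_h$ follows by iterating Eq. (1). This writes $G$ as a sum over lineages $\xi_0\to\dots\to\xi_k=(e,E)$. The area of a term is

$$\tau_e\,p(\xi_0)\prod_{j<k}W(\xi_{j+1},\xi_j)/\Gamma(\xi_j).$$

Its time profile is the density of a sum of independent exponential waiting times with means $1/\Gamma(\xi_j)$. Energies decrease along a lineage, and $W/\Gamma$ is bounded above $E$. The $k$th generation is therefore $O(C^k/k!)$ for some constant $C$, and all time moments converge.

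Now vary $\tau_h$ by multiplying all decay rates of $d$ holes by a common factor, with the other rates fixed. The ratios $W/\Gamma$ are unchanged, and so is the area of every term. Hence

$$\bar\tau(E)=\tau_{sp}(E)+\eta(E)\,\tau_h\tag{3}$$

holds exactly, with $\tau_{sp}$ and $\eta$ independent of $\tau_h$ and of the pulse. Here $\tau_{sp}$ is the mean time that a lineage spends in $sp$ states, including the probed one, and $\eta\tau_h$ is the mean time it spends in $d$ holes. This argument uses only the form of Eq. (1), so it also applies to a realistic $sp$ DOS.

Let $w_A$ be the fraction of probed electrons that have a $d$ hole among their ancestors. If process (iii) is absent and $\tau_A$ is constant, then $\eta=w_A$. The slope in Eq. (3) is then the Auger share itself. KBB found that the peak does not follow the amount of Auger electrons, but they counted these electrons at $t=0$. The total number generated does not change with $\tau_h$.

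We next solve the problem without process (iii), which will serve for comparison. For the $sp$ cascade, the combinations $f_e\pm f_h$ obey

$$\partial_tf=-KE^2f+2\lambda K\int_E^{h\nu}(y-E)f(y)\,dy$$

with $\lambda=3$ and $\lambda=1$. That this single-band problem is solvable is known [12–14]. We derive the form we need.

Inject a carrier at $x>E$, take the Laplace transform, and put $Q(E)=s+KE^2$. Differentiating twice in $E$ gives

$$(Q\hat f)''=2\lambda K\hat f,\qquad \hat f(x)=0,\qquad \hat f'(x)=-2\lambda K/Q(x)^2 .$$

For $\lambda=1$ the equation reads $(Q^2\hat f')'=0$. For $\lambda=3$ it reads $[E^2Q^2(\hat f/E)']'=0$. Integrating and transforming back, we obtain the electron population produced by an electron (upper sign) or an $sp$ hole (lower sign):

$$G_{e,h}(E,t|x)=Kt\int_E^x\Big(\frac{3Ex}{y^2}\pm1\Big)e^{-Ky^2t}\,dy.\tag{4}$$

In the derivations up to Eq. (16) we use units with $E=\tau_e=1$ and write $z=1/x$. The area and the first moment of Eq. (4) are

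$$Y^0_{e,h}=\tfrac35x(1-z^5)\pm\tfrac13(1-z^3),\qquad Z^0_{e,h}=\tfrac67x(1-z^7)\pm\tfrac25(1-z^5).\tag{5}$$

Put $\zeta=E/h\nu$. Integrate Eq. (5) over the $sp\to sp$ source, and add the primary electrons, which contribute $p_0$ to each moment. This gives

$$N=p_0\big(\tfrac35\zeta^{-2}+\tfrac25\zeta^3\big),\qquad M=p_0\big(\tfrac67\zeta^{-2}-\tfrac15+\tfrac{12}{35}\zeta^5\big).$$

When no $d$ states take part, as in Ag below its interband threshold, we therefore have

$$\frac{\bar\tau}{\tau_e}=\Phi(\zeta)\equiv\frac{30-7\zeta^2+12\zeta^7}{21+14\zeta^5}.\tag{6}$$

This ratio equals 1 at $E=h\nu$ and tends to $10/7$ at low energy.

A $d$ hole has the same products as an $sp$ hole, but it waits a mean time $\tau_A$ instead of $z^2$. Its lineages thus spend the mean time

$$\theta(z)=Z^0_h/Y^0_h-z^2$$

in $sp$ states. For constant $\tau_A$ and $E>E_0$ we obtain

$$\bar\tau=\frac{\Phi\tau_e+RF\,(\tau_h+\bar\theta\tau_e)}{1+RF},\qquad F=\frac{5\zeta^2}{3+2\zeta^5}\int_\Delta^{h\nu}\frac{\rho_d(x)}{\rho}\,Y_h^0(x)\,dx,\tag{7}$$

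where $\bar\theta$ is the average of $\theta$ with the weight $\rho_dY_h^0$. The slope is $\eta=RF/(1+RF)$. Proportionality to a phase-space factor is its first-order term, and the slope saturates when Auger electrons dominate.

We now restore process (iii) and come to the main result. *Let $\max(E_0,h\nu/3)<E\le\Delta$. For every $d$ DOS, every $R$, and all rates of processes (ii) and (iii),*

$$\tau_e\le\tau_{sp}\le\Phi(E/h\nu)\,\tau_e,\qquad \eta\le\mu\,w_A.\tag{8}$$

*Here, with $B(x)=x^2Y_h^0(x)$ and energies in units of $E$,*

$$\mu=\frac{B(h\nu)}{B(\Delta)+(h\nu-\Delta)B'(\Delta)}.\tag{9}$$

*If only $d$ holes undergo process (iii), $\mu$ may be replaced by 1.*

The upper bound on $\tau_{sp}$ is attained when the $d$ band decouples, so it cannot be lowered. We do not claim that Eq. (9) is optimal. For Cu at $h\nu=3.3$ eV the energy range is 1.3–2 eV, which is the region of the peak.

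The lower bound holds because every lineage contains the probed electron. For the upper bounds, let $Y(\xi)$ be the number of electrons per unit energy at $E$ that descend from a carrier $\xi$. Let $Z(\xi)$ be the same number weighted by the $sp$ time of the lineage. Separating the first collision gives

$$Y=D+LY,\qquad Z=D+\chi Y/\Gamma+LZ.\tag{10}$$

Here $D(\xi)=W(E,\xi)/\Gamma(\xi)$ is the direct yield, and $\chi$ equals 1 for $sp$ carriers and 0 for $d$ holes. The positive operator $L$ sums a function over the products with energy above $E$ and averages over the collision. Without process (iii) we write $D^0$ and $L^0$, and the solutions for $sp$ carriers are given by Eq. (5).

Summing over the primary carriers gives

$$N(E)=p_e(E)+\int pY,\qquad N(E)\,\tau_{sp}=p_e(E)+\int pZ.\tag{11}$$

Moreover, $\Gamma N$ carriers pass through a state $\xi$, and each adds the time $1/\Gamma$ to $Y$ lineages. Hence

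$$N(E)(\tau_{sp}-1)=\int\chi NY,\qquad N(E)\,\eta\tau_h=\int(1-\chi)NY.\tag{12}$$

We will use a comparison principle. If $V=r+LV$ and $U\ge r+LU$ with $U$ and $V$ bounded, then $V\le U$. Indeed, $V-U\le L^k(V-U)$, and this tends to zero by the factorial estimate above.

The first step is to show that $Y\le Y^0$, where $Y^0_d\equiv Y^0_h$. In process (iii) the two $sp$ products have energies at most $\omega\le E_0<E$, so only the $d$ hole matters. We have $Y^0_h\le Y_e^0$ and

$$dY_h^0/dx=\tfrac35+\tfrac{12}5z^5-z^4>0,$$

because either $z^4<3/5$ or $z>5/12$. If $b$ is the probability that a carrier $(a,x)$ decays by process (iii), then

$$D+LY^0=(1-b)\,Y_a^0(x)+b\,\langle Y_h^0(u)\rangle\le Y_a^0(x).$$

The comparison principle gives $Y\le Y^0$.

The second step is a chain of inequalities for the explicit solution:

$$\theta(z)\le\Phi(z)\le\Phi(\zeta)\le\tfrac75\le Z^0_{e,h}/Y^0_{e,h}\qquad\text{for }\tfrac13\le\zeta\le z<1.\tag{13}$$

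We prove these from right to left. Equation (5) gives $525z\,(Z_a^0-\frac75Y_a^0)=(1-z)q_a$, with

$$\begin{aligned}q_e&=9-26(z+z^2+z^3)+219z^4+660z^5+450z^6,\\ q_h&=9+44(z+z^2+z^3)-201z^4+240z^5+450z^6.\end{aligned}\tag{14}$$

For $z\ge1/3$ the terms of $q_e$ of degree three and higher add up to at least $137z^3\ge45z^2$. Hence $q_e\ge9-26z+19z^2$. Also $q_h\ge z^3(44-201z+240z^2)$. Both quadratics have negative discriminant, so $q_e$ and $q_h$ are positive.

The inequality $\Phi(\zeta)\le7/5$ is equivalent to $3-35\zeta^2-98\zeta^5+60\zeta^7\le0$, which holds for $\zeta\ge1/3$.

Raising $h\nu$ at fixed $E$ adds to $M$ and $N$ contributions whose ratio is at least $7/5\ge\Phi$. Thus $\Phi$ decreases on $[1/3,1]$, and $\Phi(z)\le\Phi(\zeta)$.

Finally, Eqs. (5) and (6) give

$$\Phi(z)-\theta(z)=\frac{2z(1-z)^2\,q(z)}{7(3+2z^5)(9+4z+4z^2+4z^3+9z^4)},\tag{15}$$

$$q=-12+27z+82z^2+228z^3+240z^4+132z^5+93z^6+58z^7+27z^8 .$$

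The first three terms of $q$ already have a positive sum for $z\ge1/3$. This proves Eq. (13).

In the third step we put $c=\Phi(\zeta)$ and $V=Z-cY$. By Eq. (10), $V=r+LV$ with $r=(1-c)D+\chi Y/\Gamma$. We choose

$$U_{e,h}=Z^0_{e,h}-cY^0_{e,h},\qquad U_d=0 .$$

By Eq. (13), $U\ge0$. An $sp$ carrier has $1/\Gamma=(1-b)z^2$, and process (iii) contributes nothing to $D$ or to $LU$. Using $Y\le Y^0$, we find

$$r+LU\le(1-b)\big[(1-c)D^0+z^2Y^0+L^0U\big]=(1-b)U\le U.$$

For a $d$ hole the term $\chi Y/\Gamma$ is absent, so that

$$r+LU=(1-b)\big[U_h-z^2Y_h^0\big]=(1-b)\,Y_h^0\,[\theta(z)-c]\le0=U_d .$$

Hence $V\le U$. At and above $E$ the $sp$ source equals $p_0$, and Eq. (11) gives

$$N(E)(\tau_{sp}-c)\le p_0\Big[1-c+\int_1^{1/\zeta}(U_e+U_h)\,dx\Big]=0 .$$

The last equality is the definition of $\Phi$. This proves the bound on $\tau_{sp}$.

It remains to bound $\eta$. Let $J=N_d/\tau_A\ge N_d/\tau_h$ be the number of decays (ii) per unit energy. Equation (12) and the first step give

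$$N(E)\,\eta\le\int JY_h^0\,dx.$$

If $sp$ carriers never create $d$ holes, a lineage contains at most one decay (ii). The right side is then $w_AN(E)$, as claimed.

In the general case, Eq. (10) for an $sp$ hole without process (iii) reads

$$B(x)=2(x-1)+2\int_1^x(x-y)\,[Y_e^0(y)+2Y_h^0(y)]\,dy,$$

so $B$ is convex. Cutting the integral off at $\Delta$ gives the tangent $\ell(x)$ to $B$ at $\Delta$. Process (iii) is closed below $\Delta$. Therefore $\ell(x)/x^2$ is the exact yield of a decay (ii) through its products below $\Delta$. An electron is counted in this way for at most one ancestor, so

$$\int J\,\ell\,x^{-2}\,dx\le w_AN(E).$$

The function $B/\ell-1$ is the product of $(B-\ell)/(x-\Delta)$ and $(x-\Delta)/\ell$. Both factors are nonnegative and nondecreasing. Hence $B\le\mu\ell$ on $[\Delta,h\nu]$, which completes the proof of Eq. (8).

A weaker bound requires no assumption on the optical matrix elements, and it extends to low energies. *For every source $p\ge0$ and every $0<E\le\Delta$,*

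$$\tau_e\le\tau_{sp}\le2\tau_e.\tag{16}$$

The factor 2 is approached by a source concentrated just above $E$, since $Z^0/Y^0\to2$ for $z\to1$.

To prove Eq. (16), put $v=x-1$. Let $n_e=2$ and $n_h=n_d=1$ be the numbers of electrons produced in one collision. An $sp$ carrier has $W(E,\xi)\ge2n_av$, and Eq. (2) gives $\int W(E,\xi)N(\xi)\,d\xi\le N(E)$. By Eq. (12), it suffices to show that $Y\le2n_av$.

Take $U=4v$ for electrons with $v\le1$, and $U=2v$ otherwise. We check $D+LU\le U$ for each type of collision.

- For processes (i) and (ii) with $v\le1$, we have $D+LU\le(2n_av+\frac{10}3v^3)/(1+v)^2\le2n_av$.
- For the same processes with $v>1$, we have $D+LU=[2v^3+n_a(4v-\frac43)]/(1+v)^2$. This is at most $2v$, because $4v^2-6v+\frac83>0$.
- For process (iii) with $\omega\le1$, only the $d$ hole contributes, and $2(u-1)\le2v$.
- For process (iii) with $\omega>1$, the $sp$ products add at most $2[1+(\omega-1)^2+\min(\omega-1,1)^2]/\omega\le2\omega$. The total is at most $2(u-1)+2\omega=2v$.

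Thus $Y\le U\le2n_av$, and Eq. (16) follows.

We return to ordinary units and turn to the peak itself. The bounds contain $\tau_e$, which can be obtained from the same experiment. The optical source does not appear in the second of Eqs. (2):

$$KE^2M(E)-N(E)=\int W(E,\xi)M(\xi)\,d\xi.\tag{17}$$

Processes (i) and (ii) contribute to $W(E,\xi)$ a multiple of $\max(x-E,0)$. Process (iii) contributes the integral of a nonnegative density over $\omega>E$. Both sides of Eq. (17) are therefore continuous and nonincreasing in $E$, however structured the source may be.

Choose energies $E_1<E_2<E_3\le\Delta$ such that $E^2M$ is largest at $E_2$, as for a pronounced $d$-band peak in the spectrum. Applying the monotonicity to each flank gives

$$\frac{N_2-N_3}{E_2^2M_2-E_3^2M_3}\le K\le\frac{N_2-N_1}{E_2^2M_2-E_1^2M_1}.\tag{18}$$

Only the areas and centroids of three traces enter, and a common normalization cancels. If the source has a step at $E_0$, continuity gives the equality

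$$\tau_e(E_0)=\frac{N_-\bar\tau_--N_+\bar\tau_+}{N_--N_+},\tag{19}$$

where $-$ and $+$ denote the limits from below and above. It was noticed in Ref. [8] that the relaxation time at the dip lies close to $\tau_e$. Equations (18) and (19) control the difference.

Now let $-$ and $+$ refer to any two energies $E_-<E_+$, with $E_+$ in the range of Eq. (8) and $N_-\ge N_+$. Since $\tau_e(E_-)\ge\tau_e(E_+)$, the monotonicity of Eq. (17) gives

$$\bar\tau_--\tau_e(E_+)\ge\frac{N_+}{N_-}\big[\bar\tau_+-\tau_e(E_+)\big].$$

Combining this with Eq. (8), we find for the peak height $\Delta\tau=\bar\tau_+-\bar\tau_-$

$$\Delta\tau\le\Big(1-\frac{N_+}{N_-}\Big)\big[(\Phi-1)\tau_e+\mu\tau_h\big],\tag{20}$$

with $\Phi$, $\tau_e$, and $\mu$ taken at $E_+$. This is a lower limit for $\tau_h$ that requires neither the $d$ DOS nor $R$.

For $h\nu=3.3$ eV, $\Delta=2$ eV, and $E_+\to1.3$ eV, one has $\Phi=1.37$ and $\mu=1.61$. The $sp$ lifetime of 9 fs at 2.2 eV quoted by KBB corresponds to $\tau_e\approx26$ fs. With instantaneously decaying $d$ holes, no choice of $d$ band or of $R$ can then give a peak higher than 10 fs. The reported heights are about 17 fs for polycrystalline Cu and 15–40 fs for single crystals [3,7]. These are fitted times and include transport, so the comparison is only indicative.

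Let us finally consider the pulse duration. Take a Gaussian pump of standard deviation $\sigma=\tau_l/\sqrt{8\ln2}$. Let $N_A/N_P$ be the time-integrated ratio of Auger to primary electrons, which depends on neither $\tau_l$ nor $\tau_h$. Let $T$ be the delay between photon absorption and the creation of an Auger electron.

At the pump maximum, $f_P\propto\int_0^\infty e^{-t/\tau_e}P(t)\,dt$. The expression for $f_A$ contains $P(t+T)$ instead of $P(t)$. With $t=\sigma y$ we get

$$\frac{f_A}{f_P}=\frac{N_A}{N_P}\,g,\qquad g=\Big\langle e^{-yT/\sigma-T^2/2\sigma^2}\Big\rangle.\tag{21}$$

Here $y>0$ is independent of $T$ and has a density proportional to $e^{-\beta y-y^2/2}$, with $\beta=\sigma/\tau_e$.

The derivative of $g$ with respect to $\beta$ is minus the covariance of $y$ with a decreasing function of $y$, so it is positive. The explicit dependence on $\sigma$ is also increasing. Thus $g$ rises strictly from 0 to 1 with $\tau_l$, for any distribution of $T>0$.

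For direct Auger electrons from photoexcited holes with a common lifetime $\tau_h$, the delay $T$ is exponentially distributed. Put $\alpha=\sigma/\tau_h$ and $m(\alpha)=\int_0^\infty e^{-\alpha y-y^2/2}dy$. Convolving the two exponentials gives

$$g=\frac{\alpha\,[m(\alpha)-m(\beta)]}{(\beta-\alpha)\,m(\beta)}.\tag{22}$$

Since $g$ increases strictly with $\beta$, it is not a function of $\tau_l/\tau_h$ alone. Its limits for $\beta\to0$ and $\beta\to\infty$ give the first two of the inequalities

$$1-\frac{m(\alpha)}{m_0}<g<\alpha\,m(\alpha)\le\frac\pi2\Big[1-\frac{m(\alpha)}{m_0}\Big],\qquad m_0=\sqrt{\pi/2}.\tag{23}$$

The last one is equivalent to $\varphi\ge0$ for $\varphi=e^{-\alpha^2/2}[m_0^2/(\alpha+m_0)-m(\alpha)]$. This function vanishes at 0 and at infinity. Its derivative has the sign of $m_0(2-m_0^2)-\alpha(m_0^2-1)$, which is first positive and then negative. Hence $\varphi\ge0$. The ratio of the two limits tends to $\pi/2$ as $\alpha\to0$, so the constant is sharp.

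Equation (22) can be compared with the values that KBB report at 1.3 eV. We use $\tau_e=26$ fs and one adjusted constant, $N_A/N_P=4.5$.

| $\tau_l$ (fs) | $\tau_h$ (fs) | $f_A/f_P$, Eqs. (21), (22) | $f_A/f_P$, Ref. [7] |
|---|---|---|---|
| 12 | 35 | 0.49 | 0.5 |
| 70 | 35 | 2.2 | 2.2 |
| 120 | 35 | 3.0 | 3 |
| 70 | 9 | 3.7 | 3.6 |

All four values correspond to the same total number of Auger electrons. Different pulse durations can therefore reconcile Refs. [4] and [6] only insofar as their estimates refer to the signal near zero delay.

It remains to connect $\bar\tau$ with a least-squares exponential fit with known time zero. Let the cross correlation be a Gaussian of standard deviation $\sigma_c$. By Parseval's theorem, the fit minimizes

$$\int dk\,e^{-k^2}\Big|\tilde G(k/\sigma_c)-\frac{A}{1+ik\tau/\sigma_c}\Big|^2$$

over $A,\tau\ge0$, where $\tilde G$ is the Fourier transform of $G/N$. Because $G$ has a finite second moment, the choice $A=1$, $\tau=\bar\tau$ leaves a residual of norm $O(\sigma_c^{-2})$.

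By the triangle inequality, the best fit differs from this choice by $O(\sigma_c^{-2})$ in norm, and hence also at some $k\in[\frac12,1]$. Comparing phases there gives

$$\arctan(k\tau/\sigma_c)=\arctan(k\bar\tau/\sigma_c)+O(\sigma_c^{-2}).$$

The fitted time is thus $\bar\tau+O(1/\sigma_c)$, and our results apply to it in the limit of long pulses.

## III. Conclusion

We have derived exact relations for the effect of secondary electrons on 2PPE from Cu. The centroid relaxation time is independent of the pulse and linear in $\tau_h$, with a slope set by the time-integrated Auger share. In the region of the peak, the time spent in $sp$ states never exceeds $\Phi(E/h\nu)\tau_e$, whatever the $d$ band. For an arbitrary excitation spectrum it never exceeds $2\tau_e$. Both bounds are sharp. Together with Eqs. (18)–(20), they allow $\tau_e$ and a lower limit for $\tau_h$ to be read from the areas and centroids of a few traces.

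The bounds assume a constant $sp$ DOS and matrix element and $h\nu<2\Delta$, and they neglect transport and phonons. Two-color measurements on thin polycrystalline films of Cu and Au, where transport is suppressed, would be the most direct test.
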